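\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\ii{{\rm i}}
\def\ee{{\rm e}}
\def\dd{{\rm d}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\bbGKZ}{bbGKZ}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of Hypergeometric Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov and Han constructed a constant pairing between two better-behaved GKZ systems and showed that its value on the $\Gamma$-series inverts the Euler characteristic pairing of a toric stack. We give short proofs of both results. The pairing is constant because it is the contraction of a closed invariant form with the Euler vector fields. It inverts the Euler characteristic pairing because, at the torus fixed points, the two are given by reciprocal diagonal matrices, up to a scalar.
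\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $N$ be a lattice of rank $r$ with a linear function $\deg:N\to\Z$, and let $C\subset N_\R$ be an $r$-dimensional cone generated by lattice points $v_1,\ldots,v_n$ of degree one. Each regular triangulation $\Sigma$ of $C$ with vertices among the $v_i$ defines a toric Calabi--Yau stack $\PP_\Sigma$. Mirror symmetry relates the orbifold cohomology $H$ of this stack, and its compactly supported version $H^c$, to the following differential equations, which do not involve $\Sigma$.

\begin{definition}[\cite{BH}]
For $\mu\in N^\vee$ let $E_\mu=\sum_i\mu(v_i)x_i\partial_i$ be the Euler vector field on $\C^n$. Given $\beta\in N_\C$, a solution of $\bbGKZ(C,\beta)$ is a family of holomorphic functions $\Phi_c(x)$, $c\in C\cap N$, such that
\[
\partial_i\Phi_c=\Phi_{c+v_i},\qquad E_\mu\Phi_c=\mu(\beta-c)\Phi_c
\]
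for all $c$, $i$ and $\mu$. The same equations for $c$ in the interior $C^\circ$ define $\bbGKZ(C^\circ,\beta)$.
\end{definition}

For $\beta=0$, Borisov and Horja \cite{BHconj} solved these two systems by series $\Gamma$ and $\Gamma^\circ$ with values in $H$ and $H^c$. Their Conjecture 7.3 asks for a constant pairing of solutions, with coefficients polynomial in $x$, whose value on $(\Gamma,\Gamma^\circ)$ is inverse to the Euler characteristic pairing $\chi:H\otimes H^c\to\C$. It was proved for $r=2$ by Borisov, Han and Wang \cite{BHW}, and in general by Borisov and Han \cite{BHan}.

\smallskip
Here is the pairing of \cite{BHan}. For $I\subseteq\{1,\ldots,n\}$ put $v_I=\sum_{i\in I}v_i$ and $x_I=\prod_{i\in I}x_i$. If $|I|=r$, let $\Delta_I$ be the determinant of the $v_i$, $i\in I$, taken in increasing order and written in a fixed basis of $N$, and let $\Vol_I=|\Delta_I|$. Choose $v\in C^\circ$ outside all hyperplanes spanned by some of the $v_i$. For lattice points with $c+d=v_I$, put $\xi_{c,d,I}=(-1)^{\deg c}$ if $\Delta_I\ne0$ and both $c+\varepsilon v$ and $d-\varepsilon v$ lie in $\sum_{i\in I}\R_{>0}v_i$ for all small $\varepsilon>0$. Otherwise put $\xi_{c,d,I}=0$. Define
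\begin{equation}\label{pairing}
\langle\Phi,\Psi\rangle=\sum_{|I|=r}\ \sum_{c+d=v_I}\xi_{c,d,I}\Vol_I\,x_I\,\Phi_c\Psi_d .
\end{equation}
The two statements below are \cite[Theorems 2.4 and 4.2]{BHan}, with the parameter $\beta$ and the constant factor written out.

\medskip\noindent
{\bf Theorem \ref{thm1}.}
If $\Phi$ solves $\bbGKZ(C,\beta)$ and $\Psi$ solves $\bbGKZ(C^\circ,-\beta)$ on a connected open set, then $\langle\Phi,\Psi\rangle$ is constant.

\medskip\noindent
{\bf Theorem \ref{thm2}.}
For every regular triangulation $\Sigma$, the element $(2\pi\ii)^r\langle\Gamma,\Gamma^\circ\rangle$ of $H\otimes H^c$ is the inverse of $\chi$.

\medskip
The only earlier proof that we know for arbitrary $r$ is that of \cite{BHan}. There the first theorem is obtained by differentiating \eqref{pairing}, substituting the Euler equations and comparing coefficients. We replace this calculation by Cartan's formula. The second theorem is obtained there from the large K\"ahler limit asymptotics of the two series and of their products, an identity between the Gamma and Todd classes, and an induction on cohomological degree. We need none of these steps. Instead we restrict both pairings to the torus fixed points, where they become diagonal.

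\smallskip
Several ingredients are borrowed. Lemma \ref{cube} condenses the argument with line segments in \cite[Section 2]{BHan}, and Remark 2.3 of that paper reads the resulting identity as a Koszul cocycle condition. Proposition \ref{diagonal} is the calculation for generic $\beta$ in \cite[Section 5]{BHan}. It is presented there as a separate extension, and our observation is that it implies the main theorem. Related quadratic relations for generic parameters appear in \cite{GM}. Lemma \ref{localization} is Brion's integration formula \cite{Brion}, as used in \cite[Sections 2 and 4]{BHconj}. Comparing pairings at the fixed points is a familiar method in equivariant mirror symmetry, see \cite[Theorem 6.11]{CCIT}, and divisor classes are treated as complex variables in the analytic continuation arguments of \cite{CIJ,Han}. All borrowed steps are proved below. For the two theorems we quote only the description of $H$, $H^c$ and $\chi$ from \cite{BHconj,BHW}, which is also the starting point of \cite{BHan}.

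\smallskip
Section \ref{sec.constant} contains the proof of Theorem \ref{thm1}. In Section \ref{sec.gamma} we pair the scalar $\Gamma$-series attached to the maximal cones of $\Sigma$, and in Section \ref{sec.euler} we deduce Theorem \ref{thm2}. Section \ref{sec.beta}, which the main proofs do not use, treats the question from \cite{BHan} of nondegeneracy for all $\beta$.

\section{Constancy of the pairing}\label{sec.constant}

We first rewrite \eqref{pairing}. Put $p=\varepsilon v$, with $\varepsilon>0$ so small that $0<|\mu(p)|<1$ whenever $\mu\in N^\vee$ is a primitive equation of a hyperplane spanned by some of the $v_i$. For $c\in N$ the numbers $\mu(c\pm p)$ are then nonzero, and they keep their signs as $\varepsilon$ decreases. In particular,
\begin{equation}\label{generic}
\text{no point of $N+p$ lies in the span of $r-1$ of the $v_i$.}
\end{equation}
Let $\Pi_I=\{\sum_{i\in I}t_iv_i:0<t_i<1\}$. Since $d-p=v_I-(c+p)$, the coefficient $\xi_{c,d,I}$ is nonzero exactly when $c+p\in\Pi_I$. In this case $c\in C$, by letting $\varepsilon\to0$, and $d\in p+C\subseteq C^\circ$. Thus
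\[
\langle\Phi,\Psi\rangle=\sum_{|I|=r}\Vol_I\,x_IB_I,\qquad
B_I=\sum_{c\in N,\ c+p\in\Pi_I}(-1)^{\deg c}\,\Phi_c\Psi_{v_I-c}.
\]
A statement in square brackets will stand for $1$ if it holds and for $0$ otherwise.

\begin{lemma}\label{cube}
Let $J=\{j_0<\cdots<j_r\}$, and define $h\in\R^J$ by $h_{j_k}=(-1)^k\Delta_{J\setminus j_k}$. For every $q\in N+p$,
\[
\sum_{j\in J}\sgn(h_j)\Big([q\in\Pi_{J\setminus j}]-[q\in v_j+\Pi_{J\setminus j}]\Big)=0 .
\]
\end{lemma}

\begin{proof}
We may assume that $h\neq0$. By Cramer's rule, $\{t\in\R^J:\sum_j t_jv_j=q\}$ is a line with direction $h$. By \eqref{generic}, none of its points has two integer coordinates. So it either misses the cube $[0,1]^J$, or enters through the interior of one facet and leaves through the interior of another. The two brackets record whether it meets the facets $t_j=0$ and $t_j=1$. For $h_j>0$ the first is an entrance and the second an exit, and for $h_j<0$ it is the other way round. The sum is therefore the number of entrances minus the number of exits.
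\end{proof}

\begin{theorem}\label{thm1}
If $\Phi$ solves $\bbGKZ(C,\beta)$ and $\Psi$ solves $\bbGKZ(C^\circ,-\beta)$ on a connected open set, then $\langle\Phi,\Psi\rangle$ is constant.
\end{theorem}

\begin{proof}
Write $\dd x_I=\bigwedge_{i\in I}\dd x_i$, in increasing order, and consider the $r$-form
\[
\omega=\sum_{|I|=r}\sgn(\Delta_I)\,B_I\,\dd x_I .
\]
Let $E_1,\ldots,E_r$ be the Euler fields of the basis of $N^\vee$ dual to our basis of $N$. We have $\dd x_I(E_1,\ldots,E_r)=\Delta_Ix_I$, so
\[
\langle\Phi,\Psi\rangle=\omega(E_1,\ldots,E_r).
\]

The form $\omega$ is closed. Indeed, in the notation of Lemma \ref{cube}, the coefficient of $\dd x_J$ in $\dd\omega$ is $\sum_{j\in J}\sgn(h_j)\,\partial_jB_{J\setminus j}$. The Leibniz rule and $\deg v_j=1$ give
\[
\partial_jB_{J\setminus j}=\sum_{c+d=v_J}(-1)^{\deg c}\Big([c+p\in\Pi_{J\setminus j}]-[c+p\in v_j+\Pi_{J\setminus j}]\Big)\Phi_c\Psi_d ,
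\]
so this coefficient vanishes by the lemma.

The form $\omega$ is also invariant under each $E_\mu$, because $E_\mu B_I=-\mu(v_I)B_I$, while the Lie derivative of $\dd x_I$ is $\mu(v_I)\,\dd x_I$.

The contraction of a closed invariant form with $E_\mu$ is closed, by Cartan's formula $\mathcal L_E=\dd\,\iota_E+\iota_E\,\dd$. It is again invariant, since the Euler fields commute. After $r$ contractions we obtain $\dd\langle\Phi,\Psi\rangle=0$.
\end{proof}

\section{Gamma series at the fixed points}\label{sec.gamma}

From now on $\Sigma$ is a regular triangulation, and its cones are identified with their sets of indices. Define $A:\C^n\to N_\C$ by $Az=\sum_i z_iv_i$. For a maximal cone $\sigma$, the restriction of $A$ to the coordinate subspace $\C^\sigma\subseteq\C^n$ is bijective, and we denote its inverse by $\beta\mapsto\beta^\sigma$. Regularity means that some $\psi\in\R^n$ satisfies $\psi_j>\psi\cdot v_j^\sigma$ for all maximal $\sigma$ and all $j\notin\sigma$.

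\begin{definition}
A \emph{twisted sector} is a vector $\gamma\in[0,1)^n$ such that $A\gamma\in N$ and the support $\sigma(\gamma)$ of $\gamma$ is a cone of $\Sigma$. Its dual is the sector $\gamma^\vee\equiv-\gamma \bmod\Z^n$. We write $\Sigma_\gamma$ for the set of maximal cones that contain $\sigma(\gamma)$.
\end{definition}

For $l\in\R^n$ let $S(l)=\{i:l_i\notin\Z_{\geq0}\}$. For a sector $\gamma$ and $c\in C\cap N$, consider the following series in the variables $z\in\C^n$ and $\log x\in\C^n$:
\begin{equation}\label{series}
G^\gamma_c(z)=\sum_{\substack{l\in\gamma+\Z^n\\ Al=-c,\ S(l)\in\Sigma}}\ \prod_{i=1}^n\frac{x_i^{l_i+z_i}}{\Gamma(1+l_i+z_i)} .
\end{equation}
Its convergence is of the classical kind \cite{GKZ}. For a maximal cone $\sigma$ and $j\notin\sigma$, let $y_{\sigma,j}$ be the monomial $x^{e_j-v_j^\sigma}$, where $e_1,\ldots,e_n$ is the standard basis of $\C^n$.

\begin{lemma}\label{convergence}
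There is $\rho>0$ with the following property. For all $\gamma$, $c$ and maximal $\sigma$, the part of \eqref{series} with $S(l)\subseteq\sigma$ is $x^{z-c^\sigma}$ times a power series in the $y_{\sigma,j}$, which converges absolutely and locally uniformly for $|y_{\sigma,j}|<\rho$ and $z\in\C^n$.
\end{lemma}

\begin{proof}
The indices in question satisfy
\begin{equation}\label{exponent}
l=-c^\sigma+\sum_{j\notin\sigma}l_j(e_j-v_j^\sigma),\qquad l_j\in\Z_{\geq0}\ \text{ for }j\notin\sigma,
\end{equation}
so the series has the stated form. For real $t$ and bounded complex $w$, the Stirling and reflection formulas give $1/\Gamma(1+t+w)=O(3^{|t|}|t|^{-t})$, where $0^0=1$. For $l\ne0$ put $m=\sum_i|l_i|$. Since $\sum_il_i=-\deg c$ and $|s\log s|\leq1$ on $[0,1]$,
\[
\prod_i|l_i|^{-l_i}=m^{\deg c}\prod_i|l_i/m|^{-l_i}\leq m^{\deg c}\,\ee^{nm}.
\]
Hence the coefficient indexed by $l$ is $O((4\ee^n)^m)$. By \eqref{exponent} we have $m\leq\kappa\sum_{j\notin\sigma}l_j+O(1)$, with $\kappa$ independent of $\gamma$, $c$ and $\sigma$. So we can take $\rho=(4\ee^n)^{-\kappa}$.
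\end{proof}

All the series \eqref{series} therefore converge on the convex set
\[
U=\{\log x\in\C^n:\ |y_{\sigma,j}|<\rho\text{ for all maximal $\sigma$ and }j\notin\sigma\}.
\]
This set is stable under $2\pi\ii\Z^n$, and it contains $-t\psi$ for large $t$.

\begin{lemma}\label{solution}
For $\sigma\in\Sigma_\gamma$, the family $G^\gamma(\beta^\sigma)=(G_c^\gamma(\beta^\sigma))_c$ solves $\bbGKZ(C,\beta)$. Its entries with $c\in C^\circ$ solve $\bbGKZ(C^\circ,\beta)$.
\end{lemma}

\begin{proof}
Let $l\in\gamma+\Z^n$. If $S(l)\not\subseteq\sigma$, then $l_j\in\Z_{<0}$ for some $j\notin\sigma$, and the product in \eqref{series} vanishes at $z=\beta^\sigma$. So we may drop the condition $S(l)\in\Sigma$. Now $\partial_i$ sends the term indexed by $l$ to the term indexed by $l-e_i$, and $E_\mu$ multiplies it by $\mu(A(l+z))=\mu(\beta-c)$.
\end{proof}

The pairing of these solutions is diagonal. For $\sigma\in\Sigma_\gamma$ put
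\[
\Lambda_{\gamma,\sigma}(\beta)=\Vol_\sigma\prod_{i\in\sigma}\big(1-\ee^{2\pi\ii(\gamma_i+\beta^\sigma_i)}\big).
\]

\begin{proposition}\label{diagonal}
For sectors $\gamma,\delta$ and cones $\sigma\in\Sigma_\gamma$, $\tau\in\Sigma_\delta$,
\[
\big\langle G^\gamma(\beta^\sigma),\,G^{\delta^\vee}(-\beta^\tau)\big\rangle
=[\sigma=\tau]\,[\gamma=\delta]\ \frac{\ee^{-\pi\ii\deg\beta}}{(2\pi\ii)^r}\,\Lambda_{\gamma,\sigma}(\beta).
\]
\end{proposition}

\begin{proof}
The left side is constant on $U$ by Theorem \ref{thm1}. If $\sigma\neq\tau$, pick $i\in\sigma\setminus\tau$. Adding $2\pi\ii$ to $\log x_i$ multiplies the first solution by $\ee^{2\pi\ii(\gamma_i+\beta_i^\sigma)}$ and does not change the second. So the constant is zero for generic $\beta$, and then for all $\beta$ by continuity.

Let $\sigma=\tau$. For $c+d=v_I$ we have $x_I\,x^{-c^\sigma-d^\sigma}=\prod_{j\in I\setminus\sigma}y_{\sigma,j}$. By Lemma \ref{convergence}, the pairing is thus a power series in the independent variables $y_{\sigma,j}$, and it must equal its constant term. Only $I=\sigma$ contributes to that term, through the indices $-c^\sigma$ and $-d^\sigma$ of the two series. These indices occur when $c^\sigma\equiv-\gamma$ and $d^\sigma\equiv\delta$ modulo $\Z^n$. As $c^\sigma+d^\sigma\in\Z^n$, this forces $\gamma=\delta$. In that case, by \eqref{generic}, exactly one $c\in N$ with $c^\sigma\equiv-\gamma$ satisfies $c+p\in\Pi_\sigma$. With $u=(c-\beta)^\sigma$, its contribution is
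\[
(-1)^{\deg c}\Vol_\sigma\prod_{i\in\sigma}\frac1{\Gamma(1-u_i)\Gamma(u_i)}
=(-1)^{\deg c}\Vol_\sigma\prod_{i\in\sigma}\frac{\ee^{\pi\ii u_i}(1-\ee^{-2\pi\ii u_i})}{2\pi\ii}.
\]
This is the stated value, because $\sum_iu_i=\deg c-\deg\beta$ and $-u\equiv\gamma+\beta^\sigma$.
\end{proof}

\section{Inverse of the Euler characteristic pairing}\label{sec.euler}

We recall the objects that appear in Theorem \ref{thm2}. Let $\mathcal O$ be the ring of germs of holomorphic functions of $z$ at $0\in\C^n$. Put $D_i=2\pi\ii z_i$ and $F_J=\prod_{i\in J}D_i$, and let $\mathfrak a\subset\mathcal O$ be the ideal generated by the linear forms $\mu(Az)$, $\mu\in N^\vee$. A cone of $\Sigma$ is called \emph{interior} if it is not contained in $\partial C$.

\begin{definition}
Let $R_\gamma$ be the quotient of $\mathcal O$ by the ideal generated by the $F_J$ with $J\cup\sigma(\gamma)\notin\Sigma$. Let $R_\gamma^c\subseteq R_\gamma$ be the ideal generated by the $F_J$ for which $J$ is disjoint from $\sigma(\gamma)$ and $J\cup\sigma(\gamma)$ is an interior cone. Then
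\[
H_\gamma=R_\gamma/\mathfrak aR_\gamma,\qquad H^c_\gamma=R^c_\gamma/\mathfrak aR^c_\gamma,\qquad
H=\bigoplus_\gamma H_\gamma,\qquad H^c=\bigoplus_\gamma H^c_\gamma .
\]
\end{definition}

This is the Stanley--Reisner description of \cite[Sections 2 and 3]{BHconj}, where the $D_i$ with $i\in\sigma(\gamma)$ are eliminated by means of the linear relations. Using germs instead of polynomials does not change the quotients, which are graded and finite-dimensional. Inspecting the monomials of a Taylor series shows that
\begin{equation}\label{restriction}
f=0\text{ in }R_\gamma\quad\Longleftrightarrow\quad f|_{\C^\sigma}=0\text{ for all }\sigma\in\Sigma_\gamma .
\end{equation}

The top degree of $H_\gamma^c$ is $r-|\sigma(\gamma)|$. By \cite[Proposition 2.6]{BHconj}, there is a unique linear function $\int_\gamma$ on $H_\gamma^c$ that vanishes in lower degrees and equals $1/\Vol_\sigma$ on $F_{\sigma\setminus\sigma(\gamma)}$ for each $\sigma\in\Sigma_\gamma$. Here we have absorbed into $\int_\gamma$ the factor $1/|\mathrm{Box}(\sigma(\gamma))|$ of \cite{BHconj,BHan}. The Euler characteristic pairing is perfect, and it pairs $H_\gamma$ only with $H^c_{\gamma^\vee}$. On these summands it is given by
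\[
\chi(a,b)=\int_{\gamma^\vee}\Td(\gamma^\vee)\,a^*b,
\]
where $a^*(z)=a(-z)$ and
\[
\Td(\gamma)=\prod_{i\in\sigma(\gamma)}\frac1{1-\ee^{-2\pi\ii\gamma_i-D_i}}\prod_{i\notin\sigma(\gamma)}\frac{D_i}{1-\ee^{-D_i}};
\]
see \cite[Section 4]{BHconj} and \cite[Lemma 4.20]{BHW}. (In \cite{BHan} the factors $\ee^{-2\pi\ii\gamma_i}$ are implicit in Proposition 3.7 and explicit in the proof of Lemma 4.1.)

\smallskip
The series $\Gamma_c\in H$ is the direct sum of the classes of $G_c^\gamma$ in $H_\gamma$. For $d\in C^\circ$, each index $l$ of $G_d^\gamma$ satisfies
\[
-\sum_{i\in S(l)}l_iv_i=d+\sum_{i\notin S(l)}l_iv_i\in C^\circ ,
\]
so the cone $S(l)$ is interior. The corresponding term is divisible by $F_J$, where $J=S(l)\setminus\sigma(\gamma)=\{i:l_i\in\Z_{<0}\}$. Grouping the terms by $J$ shows that $G_d^\gamma\in R_\gamma^c$. The series $\Gamma_d^\circ\in H^c$ is the direct sum of the classes of $G_d^\gamma$ in $H^c_\gamma$. Term by term, these are the series of \cite{BHconj,BHan}, in which the indices with $S(l)\notin\Sigma$ contribute zero. By Lemma \ref{solution} and \eqref{restriction}, the equations $\partial_iG^\gamma_c=G^\gamma_{c+v_i}$ and $E_\mu G_c^\gamma=\mu(Az-c)G_c^\gamma$ hold in $R_\gamma$. So $\Gamma$ and $\Gamma^\circ$ solve the two systems with $\beta=0$.

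\smallskip
The functions $\Lambda_{\gamma,\sigma}$ of Proposition \ref{diagonal} are exactly the denominators in the fixed point formula for $\chi$.

\begin{lemma}\label{localization}
For $a\in R_\gamma$ and $b\in R^c_{\gamma^\vee}$, the function
\[
\chi_\beta(a,b)=\sum_{\sigma\in\Sigma_\gamma}\frac{a(\beta^\sigma)\,b(-\beta^\sigma)}{\Lambda_{\gamma,\sigma}(\beta)}
\]
is holomorphic at $\beta=0$, and its value there is $\chi(a,b)$.
\end{lemma}

\begin{proof}
For $f\in R^c_{\gamma^\vee}$ put
\[
P_f(\beta)=\sum_{\sigma\in\Sigma_\gamma}\frac{f(\beta^\sigma)}{\Vol_\sigma F_{\sigma\setminus\sigma(\gamma)}(\beta^\sigma)} .
\]
Then $\chi_\beta(a,b)=P_f(-\beta)$ for $f=\Td(\gamma^\vee)a^*b$. It is enough to show that every $P_f$ is holomorphic, with $P_f(0)=\int_{\gamma^\vee}f$.

The summand indexed by $\sigma$ has at most simple poles, along the spans of the walls $\tau=\sigma\setminus i$ that contain $\sigma(\gamma)$. If $\tau\subseteq\partial C$, then all generators of $R^c_{\gamma^\vee}$ vanish on $\C^\tau$, and there is no pole. Otherwise $\tau=\sigma'\setminus i'$ for exactly one other $\sigma'\in\Sigma_\gamma$. We have $\Vol_\sigma\beta_i^\sigma=-\Vol_{\sigma'}\beta_{i'}^{\sigma'}$ by Cramer's rule, and $\beta^\sigma=\beta^{\sigma'}$ on the span of $\tau$. So the two poles cancel, and $P_f$ is holomorphic.

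Multiplying $f$ by $\mu(Az)$ multiplies $P_f$ by $\mu(\beta)$, so $f\mapsto P_f(0)$ descends to $H^c_{\gamma^\vee}$. By homogeneity it vanishes outside degree $r-|\sigma(\gamma)|$. For $f=F_{\sigma\setminus\sigma(\gamma)}$ only one summand is nonzero, and it equals $1/\Vol_\sigma$. These properties characterize $\int_{\gamma^\vee}$.
\end{proof}

\begin{theorem}\label{thm2}
For every regular triangulation $\Sigma$, the element $(2\pi\ii)^r\langle\Gamma,\Gamma^\circ\rangle$ of $H\otimes H^c$ is the inverse of $\chi$. That is,
\[
\big\langle\Gamma,\chi(a,\Gamma^\circ)\big\rangle=(2\pi\ii)^{-r}a\qquad\text{for all }a\in H .
\]
\end{theorem}

\begin{proof}
Fix a point of $U$, sectors $\gamma$ and $\delta$, and $a\in R_\delta$. By Lemma \ref{localization}, the functions $\Psi_d(\beta)=\chi_\beta(a,G_d^{\delta^\vee})$, $d\in C^\circ$, are holomorphic at $\beta=0$, and $\Psi_d(0)=\chi(a,\Gamma^\circ_d)$. The sum \eqref{pairing} is finite, so it defines a germ
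\[
g(z)=\big\langle G^\gamma(z),\Psi(Az)\big\rangle\in\mathcal O .
\]
For $\sigma\in\Sigma_\gamma$ and small generic $\beta$, Proposition \ref{diagonal} gives
\[
g(\beta^\sigma)=\sum_{\tau\in\Sigma_\delta}\frac{a(\beta^\tau)}{\Lambda_{\delta,\tau}(\beta)}\big\langle G^\gamma(\beta^\sigma),G^{\delta^\vee}(-\beta^\tau)\big\rangle
=[\gamma=\delta]\,\frac{\ee^{-\pi\ii\deg\beta}}{(2\pi\ii)^r}\,a(\beta^\sigma).
\]
By \eqref{restriction}, this means that
\[
g=[\gamma=\delta]\,(2\pi\ii)^{-r}\,\ee^{-\pi\ii\deg Az}\,a\qquad\text{in }R_\gamma .
\]
Modulo $\mathfrak a$, a holomorphic function of $Az$ equals its value at $0$. Thus in $H_\gamma$ the two sides become the $\gamma$-components of $\langle\Gamma,\chi(a,\Gamma^\circ)\rangle$ and of $(2\pi\ii)^{-r}a$.
\end{proof}

\begin{remark}
The components of $\Gamma$ and $\Gamma^\circ$ span the two solution spaces \cite[Section 6]{BHconj}. As in \cite{BHan}, it follows that for $\beta=0$ the pairing is nondegenerate and does not depend on $v$.
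\end{remark}

\section{Extension to all parameters}\label{sec.beta}

Borisov and Han proved nondegeneracy for zero and for generic $\beta$, and asked whether it always holds \cite[Section 5]{BHan}. A degree count reduces this question to Proposition \ref{diagonal}. Since we quote \cite{BH}, we adopt in this section its standing assumption that the $v_i$ generate $N$.

\begin{proposition}
For every $\beta\in N_\C$, the pairing between the solutions of $\bbGKZ(C,\beta)$ and $\bbGKZ(C^\circ,-\beta)$ near a generic point is nondegenerate and does not depend on $v$.
\end{proposition}

\begin{proof}
By analytic continuation we may work near a generic $x$ with $\log x\in U$. Let $V=\sum_\sigma\Vol_\sigma$, summed over the maximal cones. Write $T^c$ for the monomials of the semigroup ring $\C[C]$, and put $f_\mu=\sum_i\mu(v_i)x_iT^{v_i}$. We use the following facts from \cite[Section 3]{BH}. As $\mu$ runs over a basis of $N^\vee$, the $f_\mu$ form a regular sequence on $\C[C]$ and on $\C[C^\circ]$. The two quotients have dimension $V$, and so do the solution spaces of both systems, for every parameter.

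Choose monomial bases $T^{c_1},\ldots,T^{c_V}$ and $T^{d_1},\ldots,T^{d_V}$ of the two quotients. Their Hilbert series are $Q(t)=(1-t)^r\sum_{c\in C}t^{\deg c}$ and $Q^\circ(t)=(1-t)^r\sum_{d\in C^\circ}t^{\deg d}$. Ehrhart reciprocity \cite{Stanley} says that $Q^\circ(t)=t^rQ(1/t)$, so we can order the bases to have $\deg c_k+\deg d_k=r$.

For a solution $\Phi$, the linear function $T^c\mapsto\Phi_c(x)$ sends $f_\mu T^c$ to $\mu(\beta-c)\Phi_c(x)$. Induction on $\deg c$ now gives
\[
\Phi_c(x)=\sum_kq_{c,k}(\beta)\,\Phi_{c_k}(x),
\]
with polynomials $q_{c,k}$ of degree at most $\deg c-\deg c_k$ that do not depend on $\Phi$. The numbers $\Phi_{c_k}(x)$ thus determine the Taylor series of $\Phi$, so they are coordinates on the solution space. The same applies to the $\Psi_{d_k}(x)$.

Every term of \eqref{pairing} has $\deg c+\deg d=r$. In our coordinates the pairing therefore has a polynomial matrix $M(\beta)$ with
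\[
\deg M_{jk}\leq r-\deg c_j-\deg d_k=\deg c_k-\deg c_j .
\]
Hence $\det M(\beta)$ does not depend on $\beta$. There are $V$ pairs $(\gamma,\sigma)$ with $\sigma\in\Sigma_\gamma$. For generic $\beta$, Proposition \ref{diagonal} thus provides $V$ solutions of each system whose matrix of pairings is invertible and independent of $v$. So $\det M\neq0$, and $M(\beta)$ is independent of $v$ for generic $\beta$, and hence for all $\beta$.
\end{proof}

\end{document}
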